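\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sh}{Sh}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\frakr}{\mathfrak{r}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\fraku}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
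\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\newtheorem{factrom}{Fact}
\renewcommand{\thefactrom}{\Roman{factrom}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Symmetry breaking at singular parameters]{Symmetry breaking for strongly spherical reductive pairs at singular parameters}
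\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,H)$ be a strongly spherical real reductive pair. Frahm proved that, for generic parameters, the symmetry breaking operators between spherical principal series of $G$ and $H$ are counted by open double cosets. We prove the corresponding formula for all vector-valued minimal principal series and replace genericity by an explicit condition. The condition is satisfied whenever both representations are irreducible, on the whole closed Langlands chamber, and outside a set of codimension two. For $(\GL(n+1,\RR),\GL(n,\RR))$ we determine exactly where the formula fails: the multiplicity exceeds one if and only if the inducing characters contain one of two patterns, of codimension two and four.\\
As an application, we show that for classical pairs the dimension of the space of Shintani functions of moderate growth does not depend on the parameters.
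\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $H\subseteq G$ be real reductive groups with minimal parabolic subgroups $P_H=M_HA_HN_H$ and $P_G=M_GA_GN_G$. The restriction of a Casselman--Wallach representation $\pi$ of $G$ is measured by the spaces $\Hom_H(\pi|_H,\tau)$ of \emph{symmetry breaking operators}, where $\tau$ is a Casselman--Wallach representation of $H$. By Kobayashi--Oshima~\cite{KO13} these spaces are finite-dimensional if $(G,H)$ is \emph{strongly spherical}, that is, if $P_H$ has an open orbit on $G/P_G$. The basic multiplicities to compute are those of the smooth normalized principal series
$$ \pi_{\xi,\lambda}=\Ind_{P_G}^G(\xi\otimes e^\lambda\otimes\one),\qquad \tau_{\eta,\nu}=\Ind_{P_H}^H(\eta\otimes e^\nu\otimes\one), $$
where $\xi\in\widehat M_G$, $\eta\in\widehat M_H$, $\lambda\in\fraka_{G,\CC}^\vee$ and $\nu\in\fraka_{H,\CC}^\vee$.

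Throughout the paper, $G$ and $H$ are in the Harish-Chandra class, $H$ is closed and stable under a Cartan involution of $G$, and $A_H\subseteq A_G$. The pair is strongly spherical and, as in \cite{Fra23}, $(\frakg,\frakh)$ is indecomposable with $\frakg\neq\frakh$. Our starting point is the main theorem of Frahm:

\begin{factrom}[{see \cite[Theorem A]{Fra23}}]\label{fact:Frahm}
For all $(\lambda,\nu)$ one has
$$ \dim\Hom_H(\pi_{\one,\lambda}|_H,\tau_{\one,\nu})\geq\#(P_H\backslash G/P_G)_{\rm open}, $$
with equality for generic $(\lambda,\nu)$.
\end{factrom}

For the five families of multiplicity one pairs of Sun--Zhu~\cite{SZ12}, this is extended to all $\xi$ and $\eta$ in \cite[Theorem B]{Fra23}. The proof of equality excludes countably many hyperplanes, on which a non-open double coset might support an equivariant distribution. Such distributions do occur, for instance as kernels of differential operators. We show that they rarely change the multiplicity.

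\subsection*{Statement of the main results}

Extend $\xi$ and $\eta$ trivially to $P_G$ and $P_H$, write $\xi^g(p)=\xi(g^{-1}pg)$, and put
$$ m_0(\xi,\eta)=\sum_{P_HgP_G\text{ open}}\dim\Hom_{P_H\cap gP_Gg^{-1}}(\xi^g,\eta). $$
For trivial $\xi$ and $\eta$ this is the number of open double cosets.

We regard $\Lambda=(\lambda,\nu)$ as a linear form on $\fraka=\fraka_G\times\fraka_H$. Let $\Sigma$ be the set of indivisible restricted roots of $G\times H$. Let $\Sigma^+$ consist of those which occur in $\frakn_G$ and the \emph{negatives} of those which occur in $\frakn_H$. A root $\alpha\in\Sigma$ is called \emph{critical} if $\Lambda(\alpha^\vee)\neq0$ and the given data induce a reducible principal series of the Levi subgroup $Z_{G\times H}(\ker\alpha)$, which has semisimple real rank one.

The non-zero weights of $\fraka_H$ on $\frakg/\frakh$ are $\pm\beta_1,\ldots,\pm\beta_k$ for a basis $(\beta_i)$ of $\fraka_H^\vee$. Let $\calX\subseteq\fraka_H$ consist of the vectors of the dual basis and their negatives. For $X\in\calX$ consider the Weyl group orbits
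$$ \Omega_G(X)=W_GX\times\{0\},\qquad \Omega_H(X)=\{0\}\times W_HX. $$
Every element of one of these two sets is called a \emph{partner} of every element of the other. For complex numbers we write $a<b$ if $b-a$ is a positive rational number. The parameter $\Lambda$ is called \emph{exceptional} (for $\xi$ and $\eta$) if there exist partners $\gamma,\gamma'$ and a critical root $\alpha\in\Sigma^+$ such that
\begin{equation}
\alpha(\gamma)>0\qquad\text{and}\qquad\Lambda(\gamma)<\Lambda(\gamma')\leq\Lambda(s_\alpha\gamma).\tag{E}\label{eq:E}
\end{equation}
Thus two coordinates of one representation have to cause reducibility, stand in the non-standard order, and enclose a coordinate of the other representation.

\begin{thmalph}[see Theorems~\ref{thm:Lower} and \ref{thm:Upper}]\label{intro:A}
For all $\xi,\eta,\lambda,\nu$ we have
$$ \dim\Hom_H(\pi_{\xi,\lambda}|_H,\tau_{\eta,\nu})\geq m_0(\xi,\eta), $$
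and equality holds unless $(\lambda,\nu)$ is exceptional.
\end{thmalph}

\begin{coralph}[see Corollary~\ref{cor:Standard}]\label{intro:B}
The multiplicity equals $m_0(\xi,\eta)$ if $\pi_{\xi,\lambda}$ and $\tau_{\eta,\nu}$ are irreducible, and also if $\Re\lambda$ and $-\Re\nu$ lie in the closed positive chambers. The parameters at which equality fails are contained in a countable union of affine subspaces of codimension two.
\end{coralph}

Condition \eqref{eq:E} is necessary for a jump of the multiplicity, but not sufficient. For $(G,H)=(\GL(n+1,\RR),\GL(n,\RR))$, where $m_0=1$, we obtain the exact condition. Let $\pi$ and $\tau$ be induced from the characters $\chi_1\otimes\cdots\otimes\chi_{n+1}$ and $\psi_1\otimes\cdots\otimes\psi_n$ of the upper triangular subgroups, and form the two words
$$ \bx=(\chi_1,\ldots,\chi_{n+1}),\qquad \by=(\psi_n,\ldots,\psi_1). $$
For characters of $\RR^\times$ write $x\prec y$ if $y(t)=x(t)|t|^{1/2}t^j$ for some $j\in\NN$. Subwords need not be consecutive.

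\begin{thmalph}[see Theorem~\ref{thm:GL}]\label{intro:C}
We have $\dim\Hom_H(\pi|_H,\tau)\geq2$ if and only if one of the following holds:
\begin{enumerate}
\item[(I)] One of the words has a subword $(x_1,x_2)$ and the other an entry $y$ with
$$ x_1\prec y\prec x_2. $$
\item[(II)] One of the words has a subword $(x_1,x_2,x_3)$ and the other a subword $(y_1,y_2)$ with
$$ x_1\prec y_1{\sgn}\prec x_2\prec y_2{\sgn}\prec x_3. $$
\end{enumerate}
In all other cases the dimension is one.
\end{thmalph}

Pattern (I) shows that the codimension in Corollary~\ref{intro:B} is optimal. Pattern (II) shows that for $n\geq2$ the jump locus also has components of codimension four, even for spherical principal series.

The upper bounds come from injective maps between spaces of symmetry breaking operators with different parameters. One map multiplies the distribution kernel by a complex power of a relative invariant. The other convolves it with a Riesz distribution along a unipotent subgroup. A combinatorial argument shows that, away from the exceptional set, a sequence of such maps and Knapp--Stein isomorphisms leads to a generic parameter. The same maps with integral exponents continue the kernels on the open double cosets meromorphically, which gives the lower bound.

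\subsection*{Applications}

The space $\Sh_{\rm mod}(\lambda,\nu)$ of Shintani functions of moderate growth has dimension $\#(P_H\backslash G/P_G)_{\rm open}$ for generic parameters by \cite[Theorem 5.3]{Fra23}. For classical groups the restriction can now be dropped.

\begin{coralph}[see Theorem~\ref{thm:Shintani}]
If $G$ and $H$ are classical real algebraic groups, then $\dim\Sh_{\rm mod}(\lambda,\nu)=\#(P_H\backslash G/P_G)_{\rm open}$ for all $(\lambda,\nu)\in\fraka_{G,\CC}^\vee\times\fraka_{H,\CC}^\vee$.
\end{coralph}

For $(\mathrm O(n+1,1),\mathrm O(n,1))$ the corresponding statement is due to Kobayashi~\cite{Kob14}.

\subsection*{Relation to other work}

Multiplicities at all parameters are known for certain pairs built from groups of real rank one, by Kobayashi--Speh~\cite{KS15,KS18}, Clerc~\cite{Cle17} and Frahm--Weiske~\cite{FW20}. For real spherical spaces, Kuit--Sayag~\cite{KuS22} describe the invariant functionals on principal series with generic parameters. For algebraic groups the lower bound in Theorem~\ref{intro:A} can also be obtained by the method of Gourevitch--Sahi--Sayag~\cite{GSS19}, so the main new part of that theorem is the equality.

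For multiplicity one pairs, the first sentence of Corollary~\ref{intro:B} is largely known. Besides \cite{SZ12,Fra23}, we refer to Chen~\cite{Che23} for standard modules of orthogonal and unitary groups, and to Chan~\cite{Cha21} and Wu--Zhang~\cite{WZ25} for general linear groups. The strategy of replacing an extremal exponent by a generic one is taken from this line of work and goes back to M{\oe}glin--Waldspurger~\cite{MW12}. Their argument exchanges the roles of the two representations by passing to a larger group in the same classical series. The Riesz convolution does this job inside the given pair, and so applies equally to the quaternionic and exceptional pairs and to covering groups. Kobayashi~\cite{Kob26} proves a different stability property, for orthogonal Gelfand pairs under translation of the infinitesimal characters.

The idea of conjugating multiplication operators by Knapp--Stein operators is due to Beckmann--Clerc~\cite{BC12}. Ditlevsen--Frahm~\cite{DF24} used it for $(\GL(n+1,\RR),\GL(n,\RR))$ to normalize the meromorphic family of symmetry breaking operators, and found zeros of this family in codimension two. The restrictions to closed orbits which we use in Section~\ref{sec:Jumps} were studied by Ditlevsen--Labriet~\cite{DL25}, who also found examples of higher multiplicity. Higher multiplicities for $p$-adic general linear groups are investigated by Qadri~\cite{Qad23}. We know of no earlier necessary and sufficient condition of the kind in Theorem~\ref{intro:C}.

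\subsection*{Outlook}

We do not compute the multiplicity at the points where it jumps, and we determine these points exactly only for the real general linear pairs. Pattern (II) suggests that the answer for other pairs will also depend on more than their subsystems of rank one.

\subsection*{Structure of the paper}

Section~\ref{sec:Structure} provides the relative invariants, and Section~\ref{sec:Shift} the two maps which shift the parameters. The two halves of Theorem~\ref{intro:A} are proved in Sections~\ref{sec:Lower} and \ref{sec:Upper}. Section~\ref{sec:Shintani} treats Shintani functions and Section~\ref{sec:GL} contains the proof of Theorem~\ref{intro:C}.

\subsection*{Notation}

$\NN=\{0,1,2,\ldots\}$, and $V^\vee$ is the dual of $V$. The half sums of roots for $P_G$ and $P_H$ are $\rho_G$ and $\rho_H$, and $K\subseteq G$ is the maximal compact subgroup. Functionals and intertwining operators are continuous. In Sections~\ref{sec:Shift}--\ref{sec:Upper} we fix $\xi$ and $\eta$, and write $m_0=m_0(\xi,\eta)$ and $m(\Lambda)=\dim\Hom_H(\pi_{\xi,\lambda}|_H,\tau_{\eta,\nu})$.

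\section{Closed orbits and relative invariants}\label{sec:Structure}

Each $X\in\calX$ defines a parabolic subgroup $Q\subseteq G$. We show that the $H$-orbit through the base point of $G/Q$ is the zero set of a relative invariant (see Theorem~\ref{thm:Invariant}).

\subsection{Known structure theory}

The set $P_H\backslash G/P_G$ is finite \cite[Proposition 1.2]{Fra23}. We also need the following.

\begin{fact}[{see \cite[Theorem 1.3, Lemma 1.11, Proposition 2.5, Theorem 2.6]{Fra23}}]\label{fact:Structure}
\leavevmode
\begin{enumerate}
\item If $P_HgP_G$ is not open, then $\frakp_H\cap\Ad(g)\frakp_G$ contains an element with non-zero $\fraka_H$-component.
\item The non-zero weights of $\fraka_H$ on $\frakg/\frakh$ are $\pm\beta_1,\ldots,\pm\beta_k$, where $(\beta_i)$ is a basis of $\fraka_H^\vee$.
\item There are a basis $(\lambda_j,\nu_j)_j$ of $\fraka^\vee$ and non-zero real-analytic functions $F_j\geq0$ on $G$ with $F_j(m'a'n'gman)=(a')^{\nu_j}a^{\lambda_j}F_j(g)$ for $m'a'n'\in P_H$ and $man\in P_G$.
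\end{enumerate}
\end{fact}

For $X\in\calX$ let $\beta_X$ be the unique weight in (2) with $\beta_X(X)=1$. The group $W_H$ permutes $\calX$, and $\beta_{wX}=w\beta_X$. Let $L=Z_G(X)$, and let $U$ and $\overline U$ be the unipotent subgroups whose Lie algebras are the sums of the positive and of the negative eigenspaces of $\ad X$. Put $Q=LU$. A subscript $H$ denotes intersection with $H$. We write $E$ for the $(-1)$-eigenspace of $\ad X$ on $\frakg/\frakh$ and $d=\dim E$. Note that $\fraka_H$ acts on $E$ by the single weight $-\beta_X$.

\subsection{The relative invariant}

\begin{theorem}\label{thm:Invariant}
For $X\in\calX$ the eigenvalues of $\ad X$ are integers. There is a smooth function $F\geq0$ on $G$ with zero set $HQ$ such that
\begin{equation}\label{eq:F}
F(hgq)=e^{\omega'}(h)F(g)e^{\omega}(q)\qquad(h\in H,\ q\in Q)
\end{equation}
for positive characters $e^{\omega'}$ of $H$ and $e^\omega$ of $Q$. Here $\omega'\in\fraka_H^\vee$, and $\omega\in\fraka_G^\vee$ is a positive multiple of the sum of the roots in $\fraku$.
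\end{theorem}

\begin{proof}
Let $\frakg_{\rm n}$ be the sum of the non-compact simple ideals of $\frakg$. By \cite[Lemma 1.4, Corollary 1.7]{Fra23}, which rest on \cite{KKPS19,KM14}, the projection to $\frakg_{\rm n}$ is injective on $\fraka_H$, and the image of $\frakh$ lies in the fixed algebra of an involution $\sigma$, from which it differs only in compact factors. The pair $(\frakg_{\rm n},\frakg_{\rm n}^\sigma)$ is a sum of non-trivial irreducible symmetric pairs. Each $\beta_i$ belongs to one summand, so $X$ acts non-trivially on exactly one summand $(\fraks,\fraks^\sigma)$. This is one of the symmetric pairs E1--E4, F1--F5, G2, H1--H5 of Kobayashi--Matsuki (see \cite[Theorem 1.6]{Fra23}).

We view the points $x$ of $G/Q$ as parabolic subalgebras of $\fraks$. Compact factors centralize $X$, so $Y=HQ/Q$ is the orbit of the base point under the connected group with Lie algebra $\fraks^\sigma$. We claim that
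\begin{equation}\label{eq:Opposite}
x\notin Y\iff x\text{ is opposite to }x^*,
\end{equation}
where $x^*$ is a fixed parabolic subalgebra $\frakr\supseteq\fraks^\sigma$ in case (a) below, and $x^*=\sigma x$ otherwise. The integrality of $\ad X$ is visible in each case.

(a) \emph{The pairs F1, F3, H2, H5 and $(\so(1,q+1),\so(1,1)+\so(q))$.} The restricted roots of $\fraks$ are $e_i-e_j$ with $1\leq i\neq j\leq n+1$, and $\fraks^\sigma$ is the Levi subalgebra given by $i,j\leq n$. The weights $\beta_i$ are $e_i-e_{n+1}$. Up to sign and $W_H$ we therefore have $X=e_1$ modulo $e_1+\cdots+e_{n+1}$. Let $\frakr$ be the parabolic subalgebra defined by $-e_{n+1}$. Its nilradical lies in $\frakq$, so $Y$ is an orbit of the corresponding parabolic subgroup. By the Bruhat decomposition, the orbits of this subgroup on $G/Q$ correspond to the two orbits of $S_n$ on $\{e_1,\ldots,e_{n+1}\}$. The orbit belonging to $e_{n+1}$ consists of the subalgebras opposite to $\frakr$.

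(b) \emph{The remaining pairs E1--E4.} Here $\fraks$ has real rank one, $\pm\beta_X$ are its indivisible roots, and $U_H\neq\{1\}$. Any two distinct points of $G/Q=\overline U\cup\{\infty\}$ are opposite. The fixed points of $\sigma$ form the set $\overline U_H\cup\{\infty\}=Y$.

(c) \emph{The pair G2.} Here $\fraks=\so(1,n)+\so(1,n)$ and $G/Q=S^{n-1}\times S^{n-1}$. The involution exchanges the factors and $Y$ is the diagonal. The points $(x_1,x_2)$ and $(x_2,x_1)$ are opposite exactly if $x_1\neq x_2$.

(d) \emph{The pairs F2, F4, F5, H3, H4 not covered by {\rm(a)}.} These come from a non-degenerate quadratic, Hermitian or skew-Hermitian space $V'\oplus V''$ over $\RR$, $\CC$ or $\mathbb H$ with $\dim V''=1$, and $\sigma$ is conjugation by $r(v'+v'')=v'-v''$. The element $X$ acts by $1$ and $-1$ on two isotropic lines spanning a hyperbolic plane in $V'$, and by $0$ on its orthogonal complement. Hence $G/Q$ is the set of isotropic lines and $Y$ the set of those in $V'$. Two lines are opposite if and only if they are not orthogonal. For isotropic $v$ we have $(v,rv)=-2(v'',v'')$, which vanishes only if $v''=0$.

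(e) \emph{The pair H1, $(\so(2,2n),\fraku(1,n))$ with $n\geq2$.} Here $\sigma$ is conjugation by the complex structure $J$, and $X$ acts by $1$ and $-1$ on two isotropic complex lines. So $G/Q$ is the set of totally isotropic real planes $x$, and $Y$ is the set of those with $Jx=x$. The skew form $(\cdot,J\cdot)$ on $x$ is either non-degenerate, in which case $x$ and $Jx$ are opposite, or zero. In the latter case $x+Jx$ is totally isotropic, so $Jx=x$.

This proves \eqref{eq:Opposite}. Choose a basis $(U_i)$ of $\fraku$. Let $(U_j^*(g))$ be a fixed basis of the nilradical of $\frakr$ in case (a), and $U_j^*(g)=\sigma\Ad(g)U_j$ otherwise. Using the Killing form, put
$$ F^\circ(g)=\det\big(\langle\Ad(g)U_i,U_j^*(g)\rangle\big)^2. $$
Two parabolic subalgebras are opposite if and only if their nilradicals are in duality, so $F^\circ$ has zero set $HQ$. It satisfies \eqref{eq:F} for $h$ in the identity component $H_0$, with $\omega$ as claimed. Since $H=M_HH_0$, the function $F(g)=\int_{M_H}F^\circ(mg)\,dm$ has all required properties.
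\end{proof}

\subsection{Directions of the shifts}

Let $\Omega$ be the formal disjoint union of the sets $\Omega_G(X)$ and $\Omega_H(X)$, $X\in\calX$. For $\gamma\in\Omega$ define $\omega_\gamma\in\fraka^\vee$ by
$$ \omega_{(wX,0)}=(w\omega,\omega'),\qquad \omega_{(0,wX)}=(0,w\beta_X). $$

\begin{lemma}\label{lem:Directions}
For $\alpha\in\Sigma$ we have $\omega_\gamma(\alpha^\vee)\neq0$ if and only if $\alpha(\gamma)\neq0$. For every partner $\gamma'$ of $\gamma$ we have $\omega_\gamma(\gamma-\gamma')>0$.
\end{lemma}

\begin{proof}
The form $\omega'$ is $W_H$-invariant, $\omega$ and $X$ have the same stabilizer in $W_G$, and $\beta_X$ and $X$ have the same stabilizer in $W_H$. This gives the first claim. The number $\omega_\gamma(\gamma-\gamma')$ is $1$ for $\gamma\in\Omega_H(X)$ and $\omega(X)-\omega'(X)$ for $\gamma\in\Omega_G(X)$. Choose $\overline u\in\overline U$ with $F(\overline u)\neq0$. As $t\to\infty$,
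$$ e^{t(\omega'(X)-\omega(X))}F(\overline u)=F(e^{tX}\overline ue^{-tX})\longrightarrow F(1)=0, $$
so $\omega(X)>\omega'(X)$.
\end{proof}

\section{Shift operators}\label{sec:Shift}

In this section we compare the multiplicities at $\Lambda$ and at $\Lambda+s\omega_\gamma$ (see Theorem~\ref{thm:Shift}). By Frobenius reciprocity, $m(\Lambda)$ is the dimension of
$$ \calH(\Lambda)=\Hom_{P_H}(\pi_{\xi,\lambda},\eta\otimes e^{\nu+\rho_H}\otimes\one), $$
a finite-dimensional space of distributions on $G/P_G$.

\subsection{Knapp--Stein operators and the shift theorem}

A Weyl chamber $C\subseteq\fraka$ determines minimal parabolic subgroups of $G$ and $H$ in the same way as the chamber of $\Sigma^+$ determines $P_G$ and $P_H$. Inducing the given data from them yields representations $\pi^C$ and $\tau^C$. We use the following standard properties.

\begin{fact}[{see \cite{KnS80}, \cite{SV80}, \cite[Chapter 10]{Wal92}}]\label{fact:KS}
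\leavevmode
\begin{enumerate}
\item Whether $\alpha$ is critical depends only on $\Lambda(\alpha^\vee)$. If it is, then $\Lambda(\alpha^\vee)\in\QQ$, and $\pi_{\xi,\lambda}$ or $\tau_{\eta,\nu}$ is reducible according as $\alpha$ is a root of $G$ or of $H$.
\item If no critical root separates $C$ from $C'$, then $\pi^C\simeq\pi^{C'}$ and $\tau^C\simeq\tau^{C'}$.
\item Along a complex line of parameters on which no $\Lambda(\alpha^\vee)$ is constant, the Knapp--Stein operators $\pi^C\to\pi^{C'}$ and $\tau^C\to\tau^{C'}$ are meromorphic in the compact picture, and bijective outside a countable set.
\end{enumerate}
\end{fact}

For (2), recall that induction in stages reduces the claim to rank one. There the two principal series have the same character and are irreducible or, up to a twist, unitary.

For $X\in\calX$ let $T=\RR_{>0}$ and $\iota(t)=\exp(X\log t)$. For the pair $(\GL(n+1,\RR),\GL(n,\RR))$ we also allow $T=\RR^\times$, with $\iota$ the algebraic cocharacter with derivative $X$. In both cases $\iota(T)\subseteq H$ is central in $L$, and $\iota(t)$ acts by $t^j$ on the $j$-eigenspace of $\ad X$. Let $\delta_G(t)$ and $\delta_H(t)$ be the absolute values of its determinants on $\fraku$ and $\fraku_H$, so that $\delta_G(t)=|t|^d\delta_H(t)$.

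Each $\gamma\in\Omega_G(X)\cup\Omega_H(X)$ gives a Weyl conjugate of $\iota$, which acts on $\xi\otimes e^\lambda$ or $\eta\otimes e^\nu$ by a character $c_\gamma$ of $T$. For $t>0$ we have $c_\gamma(t)=t^{\Lambda(\gamma)}$. Write
$$ c\prec c'\iff c'(t)=c(t)|t|^{d/2}t^j\text{ for some }j\in\NN. $$
We call $\gamma$ \emph{free} if it has no partner $\gamma'$ with $c_\gamma\prec c_{\gamma'}$.

\begin{theorem}\label{thm:Shift}
Assume that $\gamma\in\Omega$ is free and that $\alpha(\gamma)\geq0$ for all critical $\alpha\in\Sigma^+$. Then
$$ m(\Lambda)\leq m(\Lambda+s\omega_\gamma) $$
for all but countably many $s$ in some right half-plane.
\end{theorem}

The essential case is that of dominant $\gamma$.

\begin{proposition}\label{prop:Shift}
Assume that $\alpha(\gamma)\geq0$ for all $\alpha\in\Sigma^+$. For $\Re s\gg0$ and for $s=2$ there is a linear map $S_s:\calH(\Lambda)\to\calH(\Lambda+s\omega_\gamma)$ which is injective if $\gamma$ is free. In the compact picture, $S_2$ is composition with an operator depending polynomially on $\Lambda$.
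\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:Shift}]
Take $Z$ in the chamber $C$ of $\Sigma^+$, and let $C'$ be the chamber containing $\gamma+\varepsilon Z$ for small $\varepsilon>0$. Then $\gamma$ is dominant for $C'$, and the positive roots separating $C$ from $C'$ are those with $\alpha(\gamma)<0$. They are not critical at $\Lambda$ by assumption. By Lemma~\ref{lem:Directions} and Fact~\ref{fact:KS}~(1) they are not critical at $\Lambda+s\omega_\gamma$ either, except for countably many $s$. So we can pass to $C'$ by Fact~\ref{fact:KS}~(2), apply Proposition~\ref{prop:Shift} there, and return to $C$.
\end{proof}

\subsection{Exponents of principal series}

\begin{lemma}\label{lem:Exponents}
Let $\ell\neq0$ be a $U$-invariant functional on $\pi=\pi_{\xi,\lambda}$, and let $c$ be a character of $T$ with $\ell\circ\pi(\iota(t))=\delta_G(t)^{1/2}c(t)\ell$. Then $c(t)=c_\gamma(t)t^l$ for some $\gamma\in\Omega_G(X)$ and $l\in\NN$. The same holds for $H$, with $U_H$, $\delta_H$ and $\Omega_H(X)$.
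\end{lemma}

\begin{proof}
Let $\calV$ be the bundle over $G/P_G$ whose sections form $\pi$. Among the finitely many orbits $O=QwP_G/P_G$ meeting the support of $\ell$, choose one of maximal dimension, and let $N$ be its normal bundle. Near $O$ the distribution $\ell$ is supported on $O$, with some transversal order $j$. Its transversal symbol is a non-zero generalized section over $O$ of the dual of
$$ \calE=\calV\otimes S^j(N^\vee)\otimes\mathrm{Dens}_O^{-1}, $$
and it has the same equivariance as $\ell$. Put $O_0=LwP_G/P_G$. The symbol is $U$-invariant and $U\times O_0\to O$ is a surjective submersion, so the symbol has a non-zero restriction to $O_0$. The group $\iota(T)$ commutes with $L$ and fixes $O_0$ pointwise. Hence $\delta_G^{1/2}c$ is a weight of $T$ on the fiber of $\calE$ at $wP_G$.

Split the tangent space of $G/P_G$ at this point as $V^+\oplus V^0\oplus V^-$ according to the sign of $X$. The orbit $O$ has tangent space $V^+\oplus V^0$, and $V^+\oplus(V^-)^\vee\simeq\fraku$ as $T$-modules. With $\gamma=(w^{-1}X,0)$, the element $\iota(t)$ acts on the three factors of $\calE$ by
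$$ c_\gamma(t)|{\det}_{V^+\oplus V^-}\iota(t)|^{-1/2},\qquad\text{weights }t^l\ (l\in\NN),\qquad|{\det}_{V^+}\iota(t)|. $$
The product is $\delta_G(t)^{1/2}c_\gamma(t)t^l$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:Shift} for $\gamma\in\Omega_G(X)$}

After conjugating $P_G$ and the inducing data by a Weyl group element, we may assume that $\gamma=(X,0)$ and $P_G\subseteq Q$. The elements of $\calH(\Lambda)$ have order at most some $N$, and $F^s$ is of class $C^N$ for $\Re s>N$ and for $s=2$. Thus
$$ (S_su)(f)=u(F^sf)\qquad(f\in\pi_{\xi,\lambda+s\omega}) $$
is defined, and $S_su\in\calH(\lambda+s\omega,\nu+s\omega')$ by \eqref{eq:F}.

Suppose that $u\neq0$ and $S_su=0$. Then $u$ is supported on the zero set $HQ/P_G$ of $F$. The corresponding $H$-invariant form on $\pi_{\xi,\lambda}\hot\tau_{\eta^\vee,-\nu}$ is a distribution on $G/P_G\times H/P_H$ supported over the orbit $H/Q_H\subseteq G/Q$. The normal space of this orbit at the base point is $E$. Take the transversal symbol, of order $j$ say, and apply Frobenius reciprocity on $H/Q_H$. This gives a non-zero functional on
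$$ S^j(E^\vee)\otimes\pi_Q\hot\tau_{\eta^\vee,-\nu} $$
which transforms under $Q_H$ by $|\det\Ad|_{\fraku_H}|$. Here $\pi_Q$ is the space of restrictions to $Q$ of the functions in $\pi_{\xi,\lambda}$. On $S^j(E^\vee)\otimes\pi_Q$ the group $U_H$ acts trivially, and $\iota(t)$ acts by the scalar $t^jc_\gamma(t)\delta_G(t)^{1/2}$. Fixing a suitable vector of this space, we obtain a $U_H$-invariant functional $\ell\neq0$ on $\tau_{\eta^\vee,-\nu}$ which transforms under $\iota(t)$ by
$$ \delta_H(t)^{1/2}\big(c_\gamma(t)|t|^{d/2}t^j\big)^{-1}. $$
By Lemma~\ref{lem:Exponents} this equals $\delta_H(t)^{1/2}c_{\gamma'}(t)^{-1}t^l$ for some $\gamma'\in\Omega_H(X)$ and $l\in\NN$. Hence $c_\gamma\prec c_{\gamma'}$, and $\gamma$ is not free.\qed

\subsection{Proof of Proposition~\ref{prop:Shift} for $\gamma\in\Omega_H(X)$}

Replacing $X$ by a $W_H$-conjugate, we may assume that $\gamma=(0,X)$. By the definition of $\Sigma^+$ we then have $\overline U_H\subseteq N_H$ and $P_H\subseteq L\overline U$. The eigenspaces of $\ad X$ with eigenvalue $\leq-2$ lie in $\frakh$. So $\overline U_H$ is normal in $\overline U$, and the quotient is the vector group $E$. On it $A_H$ acts by $e^{-\beta_X}$, and consequently $N_H$ acts trivially. Fix an $M_H$-invariant Euclidean norm on $E$.

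Let $\pi=\pi_{\xi,\lambda}$ and $u\in\calH(\Lambda)$. For $f\in\pi$ the function $\overline u\mapsto u(\pi(\overline u)f)$ descends to a smooth function $\phi_f$ on $E$. Translates and derivatives of $\phi_f$ are of the same form, and
\begin{equation}\label{eq:phi}
\phi_{\pi(p)f}(v)=(\eta\otimes e^{\nu+\rho_H})(p)\,\phi_f(\Ad(p)^{-1}v)\qquad(p\in P_H,\ v\in E).
\end{equation}
As $\pi$ has moderate growth, there is an $N$, independent of $u$ and $f$, such that $|\phi_f(v)|$ is at most $(1+|v|)^N$ times a continuous seminorm of $f$.

The Riesz distribution $R_s=|v|^{-s-d}/\Gamma(-s/2)$ on $E$ is entire in $s$. For $\Re s>0$ its Fourier transform is a non-zero multiple of $|\cdot|^s$, and $R_2$ is a multiple of the Laplacian of the Dirac distribution. For $\Re s>N$ and for $s=2$ we can therefore put
$$ (S_su)(f)=\langle R_s,\phi_f\rangle. $$
By \eqref{eq:phi} and the homogeneity of $R_s$ we have $S_su\in\calH(\lambda,\nu+s\beta_X)$. The map $S_2$ is composition with the action of a fixed element of the enveloping algebra.

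Suppose that $u\neq0$ and $S_su=0$. Then $R_s*\phi_f=0$ for all $f$. A Schwartz function whose Fourier transform has compact support away from $0$ can be written as $\varphi*R_s$ with $\varphi$ Schwartz, and $(\varphi*R_s)*\phi_f=\varphi*(R_s*\phi_f)=0$. Associativity holds because, away from the origin, $R_s$ is integrable against $(1+|v|)^N$. Thus the Fourier transform of $\phi_f$ is supported at $0$, and $\phi_f$ is a polynomial of degree at most $N$.

Let $j$ be the largest degree which occurs. A suitable coefficient of the degree $j$ part of $\phi_f$ defines a $\overline U$-invariant functional $\ell\neq0$ on $\pi$. By \eqref{eq:phi} it transforms under $\iota(t)$ by $c_\gamma(t)\delta_H(t)^{-1/2}t^j$. Lemma~\ref{lem:Exponents} for $-X$ shows that this equals $\delta_G(t)^{-1/2}c_{\gamma'}(t)t^{-l}$ for some $\gamma'\in\Omega_G(X)$ and $l\in\NN$. Again $c_\gamma\prec c_{\gamma'}$.\qed

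\section{Lower multiplicity bounds -- Meromorphic families}\label{sec:Lower}

We use the maps $S_2$ to carry families of operators from a region of convergence to every parameter.

\begin{theorem}\label{thm:Lower}
We have $m(\Lambda)\geq m_0$ for all $\Lambda\in\fraka_\CC^\vee$.
\end{theorem}

We need the usual regularization lemma (compare \cite[Lemma 3.5]{Fra23} and \cite[Section 2.1]{GSS19}).

\begin{lemma}\label{lem:Leading}
Let $u_1(z),\ldots,u_r(z)$ be germs at $0$ of meromorphic families of functionals on a Fr\'echet space, linearly independent over the field of meromorphic germs. Then the values at $0$ of those linear combinations which are holomorphic form a space of dimension $r$.
\end{lemma}

\begin{proof}
Evaluation on $r$ suitable vectors embeds the $\CC\{z\}$-module $M$ of holomorphic combinations into $\CC\{z\}^r$. So $M$ is free of rank $r$. Evaluation at $0$ has kernel $zM$.
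\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lower}]
Fix $\Lambda_1\in\fraka^\vee$ which vanishes on no coroot and on no difference of partners. Let $\mu(\Lambda)$ be the dimension, over the field of meromorphic germs, of the space of germs at $0$ of families $u(z)\in\calH(\Lambda+z\Lambda_1)$ which are meromorphic in the compact picture. Equivariance passes to the value at $z=0$, so $m(\Lambda)\geq\mu(\Lambda)$ by Lemma~\ref{lem:Leading}. We show that $\mu\geq m_0$ everywhere.

\textbf{Step 1.} Let $\calU$ be the set of all $\Lambda=(\rho_G,-\rho_H)+\sum_js_j(\lambda_j,\nu_j)$ with $\Re s_j>0$. For an open double coset $P_HgP_G$ and $B\in\Hom_{P_H\cap gP_Gg^{-1}}(\xi^g,\eta)$ define
$$ \Phi_B(p_Hgp_G)=\eta(p_H)\circ B\circ\xi(p_G), $$
and extend $\Phi_B$ by zero to a bounded measurable function on $G$. Then
$$ f\mapsto\int_K\prod_jF_j(k)^{s_j}\,\Phi_B(k)f(k)\,dk $$
belongs to $\calH(\Lambda)$ and is holomorphic on $\calU$. The $F_j$ have no zeros on open double cosets, so we obtain $m_0$ independent families. Hence $\mu\geq m_0$ on $\calU$.

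\textbf{Step 2.} We have $\mu(\Lambda)\leq\mu(\Lambda+2\omega_\gamma)$ for every $\gamma\in\Omega$. Indeed, use Knapp--Stein operators to pass to a chamber for which $\gamma$ is dominant, apply $S_2$, and return. This takes meromorphic families to meromorphic families. For $z$ outside a countable set, the Knapp--Stein operators are bijective and $\gamma$ is free at $\Lambda+z\Lambda_1$. Hence linear independence is preserved.

\textbf{Step 3.} Let $\frakg_1$ be the sum of the simple ideals of $\frakg$ on which $\fraka_H$ acts non-trivially. Then $\frakn_H\subseteq\frakg_1$, and $\fraka_H$ lies in the sum of $\frakg_1$ and the center. If $\zeta\in\fraka_G^\vee$ vanishes on $\fraka_G\cap\frakg_1$, the positive function $kan\mapsto a^\zeta$ on $G=KA_GN_G$ therefore transforms by $e^{\zeta|_{\fraka_H}}$ under left translation by $P_H$. Multiplication by it shows that $\mu$ is invariant under translation by $(\zeta,\zeta|_{\fraka_H})$.

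\textbf{Step 4.} Let $S\subseteq\fraka^\vee$ be the semigroup generated by the translations in Steps 2 and 3. The convex cone spanned by $S$ contains all $(0,\pm\beta_i)$, hence $\{0\}\times\fraka_H^\vee$. Each orbit $W_G\omega$ has sum zero, and as $X$ varies these orbits span the same space as the roots of $\frakg_1$. Together with Step 3 this shows that the cone is all of $\fraka^\vee$. So every point of $\fraka^\vee$ lies within a fixed distance of $S$. Since $\calU$ is a tube whose base contains arbitrarily large balls, $\calU+S=\fraka_\CC^\vee$.
\end{proof}

\section{Upper multiplicity bounds -- Reduction to generic parameters}\label{sec:Upper}

We now apply Theorem~\ref{thm:Shift} repeatedly, until Bruhat's method gives the upper bound.

\subsection{Multiplicities at non-exceptional parameters}

\begin{theorem}\label{thm:Upper}
If $\Lambda$ is not exceptional, then $m(\Lambda)=m_0$.
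\end{theorem}

\begin{corollary}\label{cor:Standard}
\leavevmode
\begin{enumerate}
\item Assume that $\pi_{\xi,\lambda}$ is irreducible or $\Re\lambda$ is dominant for $P_G$, and that $\tau_{\eta,\nu}$ is irreducible or $-\Re\nu$ is dominant for $P_H$. Then $m(\Lambda)=m_0$.
\item We have $m(\Lambda)=m_0$ outside a countable union of affine subspaces of codimension two, which does not depend on $\xi$ and $\eta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\Lambda(s_\alpha\gamma)-\Lambda(\gamma)=-\alpha(\gamma)\Lambda(\alpha^\vee)$, condition \eqref{eq:E} requires a critical $\alpha\in\Sigma^+$ with $\Lambda(\alpha^\vee)<0$. In (1) there is no such root, by dominance or by Fact~\ref{fact:KS}~(1). For (2), note that \eqref{eq:E} makes $\Lambda$ rational on $\alpha^\vee$ and on $\gamma-\gamma'$. These vectors are independent, because only the second has non-zero components in both $\fraka_G$ and $\fraka_H$.
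\end{proof}

\subsection{Generic parameters}

The following is the argument of \cite[Section 4.2]{Fra23}, in the form we need.

\begin{lemma}\label{lem:Generic}
Fix $\lambda$. There are finitely many non-zero $Z_i\in\fraka_H$ and a countable set $D\subseteq\CC$ such that $m(\lambda,\nu)\leq m_0$ whenever $\nu(Z_i)\notin D$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that $0\neq u\in\calH(\Lambda)$ vanishes on the open $P_H$-orbits, and choose an orbit $P_HgP_G/P_G$ of maximal dimension in its support. The transversal symbol of $u$ gives a non-zero map $\calE_j\to\eta\otimes e^{\nu+\rho_H}$ of representations of $P_H\cap gP_Gg^{-1}$. Here $j$ is the transversal order, and $\calE_j$ is finite-dimensional and independent of $\nu$. Compare the eigenvalues of an element as in Fact~\ref{fact:Structure}~(1), with $\fraka_H$-component $Z\neq0$. This confines $\nu(Z)$ to a countable set. There are finitely many orbits, so under a condition of the stated form restriction to the open orbits is injective.

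On an open double coset $P_HgP_G$ the kernel of $u$ is smooth and determined by its value at $g$. Since $F_j(g)\neq0$ for all $j$, Fact~\ref{fact:Structure}~(3) shows that the stabilizer of $g$ in $P_H\times P_G$ projects trivially to $A_H\times A_G$. Hence this value lies in $\Hom_{P_H\cap gP_Gg^{-1}}(\xi^g,\eta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Upper}}

By Theorem~\ref{thm:Lower} it suffices to prove $m(\Lambda)\leq m_0$. Whenever we apply Theorem~\ref{thm:Shift}, we choose $s$ such that each of the numbers $\Lambda(\alpha^\vee)$ and $\Lambda(\gamma-\gamma')$, for $\alpha\in\Sigma$ and partners $\gamma,\gamma'$, either stays unchanged or lands outside $\QQ$. This excludes only countably many $s$. Such a shift creates no critical root and no instance of \eqref{eq:E}.

Fix $\varrho\in\fraka^\vee$ which is positive on the coroots of $\Sigma^+$. Then
\begin{equation}\label{eq:Height}
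\alpha\in\Sigma^+,\ \alpha(\gamma)<0\quad\Longrightarrow\quad\varrho(s_\alpha\gamma)>\varrho(\gamma).
\end{equation}
We use induction on the number $r(\Lambda)$ of pairs of partners with $\Lambda(\gamma-\gamma')\in\QQ$.

\textbf{Step 1.} Assume that $r(\Lambda)=0$. Then all elements of $\Omega$ are free, and they remain so after each shift. We shift along the elements $\gamma=(0,X)$, $X\in\calX$, one after the other in order of decreasing $\varrho(\gamma)$. Theorem~\ref{thm:Shift} applies each time. Indeed, if $\alpha\in\Sigma^+$ and $\alpha(\gamma)<0$, then $s_\alpha\gamma$ has already been used by \eqref{eq:Height}. By Lemma~\ref{lem:Directions} the current value of $\Lambda(\alpha^\vee)$ is therefore not rational, and $\alpha$ is not critical.

These shifts leave $\lambda$ fixed and their directions span $\fraka_H^\vee$. So each $\nu(Z_i)$ in Lemma~\ref{lem:Generic} is moved at least once, and we can arrange that it lands outside $D$ whenever it is moved. The lemma then gives $m(\Lambda)\leq m_0$.

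\textbf{Step 2.} Assume that $r(\Lambda)>0$. Choose $X\in\calX$ and a coset of $\QQ$ in $\CC$ which contains values of $\Lambda$ on both $\Omega_G(X)$ and $\Omega_H(X)$. Name these two sets $\Omega_1$ and $\Omega_2$ in such a way that the largest of these values is attained on $\Omega_1$. Let $\gamma'\in\Omega_2$ have the largest value in the coset among the elements of $\Omega_2$. In the non-empty set
$$ \Omega_1^+=\{\gamma\in\Omega_1:\Lambda(\gamma')\leq\Lambda(\gamma)\} $$
choose $\gamma$ with $\varrho(\gamma)$ maximal. No partner $\gamma''$ satisfies $\Lambda(\gamma)<\Lambda(\gamma'')$, so $\gamma$ is free.

Suppose that $\alpha(\gamma)<0$ for a critical $\alpha\in\Sigma^+$, and put $\gamma_1=s_\alpha\gamma\in\Omega_1$. Since $\alpha(\gamma)\in\ZZ$ and $\Lambda(\alpha^\vee)\in\QQ$, the value $\Lambda(\gamma_1)$ lies in our coset. By \eqref{eq:Height} we have $\gamma_1\notin\Omega_1^+$. Hence
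$$ \alpha(\gamma_1)>0\qquad\text{and}\qquad\Lambda(\gamma_1)<\Lambda(\gamma')\leq\Lambda(s_\alpha\gamma_1), $$
so $\Lambda$ is exceptional, contrary to the assumption.

Thus Theorem~\ref{thm:Shift} gives $m(\Lambda)\leq m(\Lambda+s\omega_\gamma)$. The new parameter is not exceptional, and it has smaller $r$ because $\omega_\gamma(\gamma-\gamma')\neq0$. This completes the induction.\qed

\section{Application to Shintani functions}\label{sec:Shintani}

A Shintani function is a smooth function on $(H\cap K)\backslash G/K$ which is an eigenfunction of the centers of the enveloping algebras of $\frakg$ and $\frakh$, acting from the right and from the left. As in \cite[Section 5.1]{Fra23}, we parametrize the eigenvalues by $(\lambda,\nu)\in\fraka_\CC^\vee$ and write $\Sh_{\rm mod}(\lambda,\nu)$ for the space of such functions of moderate growth.

\begin{theorem}\label{thm:Shintani}
If $G$ and $H$ are classical real algebraic groups, then for all $(\lambda,\nu)\in\fraka_\CC^\vee$
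$$ \dim\Sh_{\rm mod}(\lambda,\nu)=\#(P_H\backslash G/P_G)_{\rm open}. $$
\end{theorem}

\begin{proof}
Choose $\lambda_+\in W_G\lambda$ and $\nu_-\in W_H(-\nu)$ such that $\Re\lambda_+$ and $-\Re\nu_-$ are dominant. For classical groups, \cite[Theorem 8.2]{Kob14} gives an isomorphism
$$ \Hom_H(\pi_{\one,\lambda_+}|_H,\tau_{\one,\nu_-})\simeq\Sh_{\rm mod}(\lambda,\nu). $$
Now apply Corollary~\ref{cor:Standard}~(1).
\end{proof}

\section{An exact criterion: $(G,H)=(\GL(n+1,\RR),\GL(n,\RR))$}\label{sec:GL}

Write $G_n=\GL(n,\RR)$, embedded in the upper left corner of $G_{n+1}$. For a word $\bp$ of $n$ characters of $\RR^\times$, let $I(\bp)$ be the corresponding principal series of $G_n$. Let $\pi$, $\tau$, $\bx$ and $\by$ be as in Theorem~\ref{intro:C}. There is one open double coset and its stabilizer is trivial \cite[Section 6.2]{Fra23}, so $m_0=1$.

\begin{theorem}\label{thm:GL}
The dimension of $\Hom_H(\pi|_H,\tau)$ is one if the words $\bx$ and $\by$ contain neither pattern {\rm(I)} nor pattern {\rm(II)}. Otherwise it is at least two.
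\end{theorem}

We use the characters $\kappa(t)=|t|^{1/2}$ and $\epsilon(t)=t$, and define the real exponent $e(x)$ of a character $x$ by $|x(t)|=|t|^{e(x)}$.

\subsection{Words without patterns}

We apply Section~\ref{sec:Shift} with $T=\RR^\times$ and $X=\operatorname{diag}(1,0,\ldots,0)$. Then $d=1$, and the characters $c_\gamma$ for $\gamma\in\Omega_G(X)$ and $\gamma\in\Omega_H(X)$ are the entries of $\bx$ and $\by$. The proof of Theorem~\ref{thm:Shift} uses only the zero set of $F$, its equivariance and Lemma~\ref{lem:Directions}, so we may take $F(g)=g_{n+1,1}^2$. A shift then multiplies a single entry by a power of $|t|$.

The group $\Gamma$ generated by $\kappa$ and $\epsilon$ has the single relation $\kappa^4=\epsilon^2$. Hence there is a homomorphism $\cl:\Gamma\to\ZZ/4\ZZ$, the \emph{class}, with $\cl(\kappa)=1$ and $\cl(\epsilon)=0$. We have $\cl(\sgn)=2$ and
\begin{equation}\label{eq:Class}
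x\prec y\iff y/x\in\Gamma,\quad\cl(y/x)=1,\quad e(x)<e(y).
\end{equation}
The representation $I(x,x')$ of $G_2$ is reducible only if $x/x'\in\epsilon^{\ZZ}\sgn$, that is, if $x/x'$ has class $2$. Call an entry $x$ \emph{good} if no entry $y$ of the other word satisfies $x\prec y$, and no earlier entry $x'$ of the same word has $\cl(x/x')=2$. By Theorem~\ref{thm:Shift}, twisting a good entry by a suitable generic power of $|t|$ does not decrease the multiplicity. The twisted entry takes part in no pattern.

Assume that there is no pattern. We show that the multiplicity is at most one, by induction on the number of pairs $(i,j)$ for which $\psi_j/\chi_i$ lies in $\Gamma$ and has odd class. If there is no such pair, we can twist the entries of $\by$ one after the other from the left. Then no difference $\nu_j-\lambda_i$ is rational, and Theorem~\ref{thm:Upper} applies.

Otherwise fix such a pair $(i,j)$. Let $\calB$ consist of the entries $x$ of $\bx$ for which $x/\chi_i$ has even class and the entries $y$ of $\by$ for which $y/\chi_i$ has odd class. Whether an entry of $\calB$ is good depends only on $\calB$, and twisting it lowers the number of pairs. So it suffices to find a good entry in $\calB$. Suppose that there is none.

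Let $u$ and $v$ be the first entries of $\calB$ in the two words, named such that $\cl(v/u)=1$. We measure classes relative to $u$. Since $u$ and $v$ are not good, there are entries $u'$ in the word of $u$ and $v''$ in the word of $v$ with
$$ v\prec u',\qquad u\prec v''. $$
They have classes $2$ and $1$. Every entry of class $2$ in $\calB$ comes after $u$. We now use \eqref{eq:Class} and the absence of (I) four times.
\begin{itemize}
\item The chain $u\prec v\prec u'$ is excluded, so $e(v)<e(u)$.
\item Any chain $u\prec v''\prec u''$ with $u''$ in the word of $u$ is excluded. In particular $e(u')<e(v'')$. As $v''$ is not good, it must be preceded by an entry $v'$ of class $3$. Then $(v,v',v'')$ is a subword.
\item The chain $v\prec u'\prec v'$ is excluded, so $e(v')<e(u')$.
\item The chain $v'\prec u\prec v''$ is excluded, so $e(u)<e(v')$.
\end{itemize}
Hence the characters $v$, $u\sgn$, $v'$, $u'\sgn$, $v''$ have increasing exponents, and their classes are $1,2,3,0,1$. By \eqref{eq:Class} they form pattern (II), a contradiction. Together with Theorem~\ref{thm:Lower}, this proves the first half of Theorem~\ref{thm:GL}.

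\subsection{Inserting entries}

Let $\bp$ and $\bq$ be words whose lengths differ by at most one, and let $n$ be the smaller length. Define $b(\bp,\bq)=b(\bq,\bp)$ as the dimension of the space of $G_n$-invariant functionals on
$$ I(\bp)\hot I(\bq)\quad\text{(unequal lengths)},\qquad I(\bp)\hot I(\bq)\hot\calS(\RR^n)\quad\text{(equal lengths)}, $$
where $\calS(\RR^n)$ is the space of Schwartz half-densities. The multiplicity in Theorem~\ref{thm:GL} is $b(\bx,\by^\vee)$, where $\by^\vee$ arises from $\by$ by reversing the order and inverting each entry.

\begin{lemma}\label{lem:Insert}
Inserting an arbitrary character at an arbitrary place of one of the words does not decrease $b$, provided that the lengths still differ by at most one.
\end{lemma}

\begin{proof}
We follow the method of \cite{GSS19}. By symmetry we insert a character $z$ into $\bp$. Let $\bq$ have length $n$, so that $\bp$ has length $n$ or $n-1$.

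In the first case put $\bp_s=(z|\cdot|^s,\bp)$. By induction in stages, $I(\bp_s)$ is a space of sections over the lines $\RR v\subseteq\RR^{n+1}$. Put $h=v_{n+1}$. The set $\{h\neq0\}$ is $\RR^n$, and the Schwartz sections over it form the $G_n$-module $I(\bp)\hot\calS(\RR^n)$.

In the second case put $\bp_s=(\bp,z|\cdot|^{-s})$. Then $I(\bp_s)\hot\calS(\RR^n)$ is a space of sections over the pairs consisting of a hyperplane $\ker\varphi\subseteq\RR^n$ and a vector $v$. Put $h=\varphi(v)$. The set $\{h\neq0\}$ is $G_n/G_{n-1}$, which has an invariant measure, and the Schwartz sections over it form the Schwartz induction of $I(\bp)$ to $G_n$.

In both cases (using Frobenius reciprocity in the second), independent functionals $u_1,\ldots,u_r$ counted by $b(\bp,\bq)$ give independent invariant tempered distributions for $(\bp_0,\bq)$ over $\{h\neq0\}$. Lift them to the corresponding open subset of the affine variety $G_{n+1}\times G_n$ or $G_n\times G_n\times\RR^n$. There they are equivariant under $G_n$ and two Borel subgroups. The complexified group has finitely many orbits. Indeed, $\GL(n,\CC)$ has finitely many orbits on the product $\mathrm{Fl}_{n+1}\times\mathrm{Fl}_n$ of complex flag varieties, which contains $\mathrm{Fl}_n\times\mathrm{Fl}_n\times\CC^n$ as an invariant open subset. Hence the $u_i$ are holonomic.

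By Bernstein's theorem (\cite{Ber72}, see \cite[Section 3]{GSS19}), the distributions $|h|^su_i$, which extend canonically across $\{h=0\}$ for $\Re s\gg0$, continue to meromorphic families of tempered distributions on the whole variety. They are independent families of invariant functionals for $(\bp_s,\bq)$. Compose them with the Knapp--Stein operator which moves the new entry from the desired place to its place in $\bp_s$. It is meromorphic in $s$ and bijective for generic $s$, so the families stay independent. Lemma~\ref{lem:Leading} at $s=0$ finishes the proof.
\end{proof}

\subsection{The two basic jumps}\label{sec:Jumps}

Replacing $(\bx,\by)$ by $(\by^\vee,\bx^\vee)$ preserves $b(\bx,\by^\vee)$ and both types of patterns. Moreover, any two words containing a pattern can be built from it by insertions as in Lemma~\ref{lem:Insert}. It therefore remains to prove that the multiplicity is at least two in the following two cases.

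\subsubsection*{Pattern {\rm(I)}, $\bx=(x_1,x_2)$ and $\by=(y)$}

The group $G_1$ has two fixed points on the projective line. The Taylor coefficients of order $j$ at these points transform by $x_1\kappa\epsilon^j$ and by $x_2\kappa^{-1}\epsilon^{-j}$, respectively. As $x_1\prec y\prec x_2$, each of the two points supports a functional transforming by $y$.

\subsubsection*{Pattern {\rm(II)}, $\bx=(x_1,x_2,x_3)$ and $\by=(y_1,y_2)$}

Put $z_i=y_i\sgn$ and $\tau'=I(z_1,z_2)$. Since $z_2/z_1\in\kappa^2\epsilon^{\NN}$, the representation $\tau'$ has an essentially square integrable quotient $\tau_0$, which embeds into $I(z_2,z_1)$. We have $\tau_0\otimes\sgn\det\simeq\tau_0$, so $\tau_0$ also embeds into $I(y_2,y_1)=\tau$. Thus there is a non-zero map $\tau'\to\tau$. It suffices to find two $G_2$-equivariant surjections $\pi\to\tau'$ with disjoint supports in the flag manifold.

View $\pi$ as a space of sections over the planes in $\RR^3$. Those not containing $e_3$ form the chart $(\RR^2)^\vee$. The Taylor coefficient of degree $j$ at the plane $\RR^2$ is a surjection
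$$ \pi\to S^j(\CC^2)\otimes|{\det}|^{1/2}\otimes I(x_1,x_2). $$
The target has a filtration with quotients $I(x_1\kappa\epsilon^i,x_2\kappa\epsilon^{j-i})$, $0\leq i\leq j$. Since $x_1\prec z_1$ and $x_2\prec z_2$, one of them is $\tau'$ for suitable $j$. Any other quotient with the same infinitesimal character would have second exponent $e(z_1)$. This is impossible because $e(z_1)<e(x_2)$. So $\tau'$ is a direct summand of the target, which gives the first surjection.

Likewise, view $\pi$ as a space of sections over the lines in $\RR^3$. The Taylor coefficient at $\RR e_3$ is a surjection
$$ \pi\to S^j(\CC^2)^\vee\otimes|{\det}|^{-1/2}\otimes I(x_2,x_3), $$
and the target is filtered by the representations $I(x_2\kappa^{-1}\epsilon^{-i},x_3\kappa^{-1}\epsilon^{i-j})$. Since $z_1\prec x_2$ and $z_2\prec x_3$, one of them is $\tau'$ for suitable $j$. It is a direct summand because $e(x_2)<e(z_2)$.

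The two surjections are supported on the flags with plane $\RR^2$ and on the flags with line $\RR e_3$. These sets are disjoint, and Theorem~\ref{thm:GL} is proved.\qed

\begin{remark}
Among the five entries of pattern (II), the only relations between the two words are $x_1\prec y_2$ and $y_1\prec x_3$. A general point of the codimension four subspace defined by (II) therefore contains no pattern (I). A spherical example is $\lambda=(-3,0,3)$, $\nu=(\frac32,-\frac32)$.
\end{remark}

\begin{remark}
For fixed $\lambda$, the explicit condition (4.1) of \cite{Fra23} excludes only countably many values of $\Re\nu$. For $n\geq2$ it is thus satisfied by some parameters with $\chi_1\prec\psi_1\prec\chi_2$, where the multiplicity is at least two. Genericity in Fact~\ref{fact:Frahm} has to be understood as in Lemma~\ref{lem:Generic}, which is the only form used here.
\end{remark}

\end{document}
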